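# Acoustic phonons in a lossy multimode cavity: from exactly periodic supersolids to frictionless droplet crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose gas coupled to many longitudinal modes of a ring cavity can form a deformable optical lattice. So far, the evidence for its crystalline phases and their phonons has been numerical and limited to small systems. We treat the mean-field problem analytically in the thermodynamic limit. For a narrow band of pumped modes we prove that the ground state is exactly periodic, from weakly modulated supersolids to almost insulating droplet arrays, and we locate the boundaries to the uniform gas and to collapse. With red-detuned pumps alone, any photon loss makes the long-wavelength lattice phonon diffusive. A weak blue-detuned tone removes this obstacle without changing or destabilizing the crystal. The crystal then carries two acoustic branches with explicit speeds, and their damping vanishes as the fourth power of the wave number at any loss rate.

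*Introduction.*—Supersolids in few-mode resonators break translation symmetry but cannot be deformed, because the photon-mediated interaction has infinite range [1,2]. Multimode resonators lift this restriction [3]. A transverse phonon has been measured in a confocal cavity [4], and droplet phases have been predicted [5]. Masalaeva, Ritsch, and Mivehvar proposed to use the longitudinal modes of a ring cavity [6]. In a box of 50 wavelengths they numerically found supersolid and droplet states, a broad roton in the normal phase, and vibrations of three droplets after a kick. Whether these crystals exist in bulk, and whether they carry sound, was left open.

Neither point follows from general theory. Periodicity of nonlocal Gross–Pitaevskii ground states was posed as an open problem in Ref. [7], and the reflection-positivity method of Ref. [8] applies to a different class of kernels. Supersolid hydrodynamics predicts two sound modes [9,10] but assumes momentum conservation, whereas a lossy cavity exerts friction on a sliding crystal [11].

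In this Letter we answer both questions at mean-field level for a narrow band of modes. We prove bulk crystallization at arbitrary modulation depth and derive the gapless spectrum of the crystal, including loss. We show that the pumping scheme of Ref. [6] has no propagating lattice phonon at long wavelengths, and we construct a scheme that does. The construction borrows the idea of two oppositely detuned fields from the double optical spring of optomechanics [12]. The new requirement is that a whole continuum of atomic modes must remain stable.

*Model.*—We set $\hbar=2M=1$ and consider a ring of length $L$. Modes with $k\in(2\pi/L)\mathbb Z$ and $\big||k|-k_0\big|<w<k_0$ are pumped from the side. With $n=|\psi|^2=\sum_k n_ke^{ikx}$, the mean-field equations are

$$
\begin{aligned}
i\partial_t\psi&=(-\partial_x^2+gn+V)\psi,\qquad V=\sum_{p,k}\eta_p(\alpha_{pk}e^{ikx}+\text{c.c.}),\\
i\partial_t\alpha_{pk}&=(D_p-i\kappa)\alpha_{pk}+L\eta_pn_k .
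\end{aligned}\tag{1}
$$

Here $g>0$ is the contact interaction and $\kappa>0$ the field decay rate. The pump strengths $\eta_p$ and detunings $D_p$ depend analytically on $|k|$ within the band, and $D_p>0$ means red detuning.

The index $p$ labels the tones. One red tone gives the model of Ref. [6] without the dispersive shift and backscattering. These vanish for large atomic detuning at fixed $\eta_p$. A second tone drives the orthogonally polarized modes, so that the two tones do not interfere for a scalar atomic polarizability. The thermodynamic limit is $L\to\infty$ at fixed $w$ and $L\eta_p^2$. It reproduces the scaling $\eta\propto N_c^{-1/2}$ of Ref. [6], where $N_c$ is the number of mode pairs.

*Cavity-mediated interactions.*—The field equations are linear and give, without any adiabatic approximation, $V_k(\omega)=-J(k,\omega)n_k(\omega)$ with

$$
J(k,\omega)=\sum_p\frac{2L\eta_p^2D_p}{X_p-z},\qquad X_p=D_p^2+\kappa^2,\quad z=\omega^2+2i\kappa\omega .\tag{2}
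$$

Stationary states at chemical potential $\mu>0$ are therefore the critical points of

$$
\mathcal F[\psi]=\int\Big(|\psi'|^2-\mu n+\frac g2n^2\Big)dx-\frac L2\sum_kJ(k)|n_k|^2,\tag{3}
$$

where $J(k)=J(k,0)$. We call the global minimizer the ground state. Inside the band we take

$$
J(k)=\frac{J_0}{h\big((|k|-k_0)/w\big)},\qquad h(0)=1,\quad h'(0)=0,\quad h''\ge2\sigma>0,\tag{4}
$$

with $h$ analytic on $[-1,1]$. Equal pumps with a parabolic detuning profile $D_1(k)>\kappa$ are an example.

For one tone, $\operatorname{Im}J\propto\omega$ at low frequency, which is friction. For $D_1>\sqrt3\,\kappa$ we add a blue tone and choose

$$
D_2=-\kappa\sqrt{\frac{D_1^2+3\kappa^2}{D_1^2-\kappa^2}},\qquad 2L\eta_p^2|D_p|=\frac{J(k)X_p^2}{X_1-X_2}.\tag{5}
$$

The first relation is equivalent to $X_1X_2=2\kappa^2(X_1+X_2)$, and it implies $X_2<X_1$. Inserting Eq. (5) into Eq. (2) gives

$$
J(k,\omega)=J(k)\Big[1-\frac{z^2}{(X_1-z)(X_2-z)}\Big],\qquad
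\operatorname{Im}J=\frac{J(k)X_1X_2\,\omega^5}{\kappa\,|X_1-z|^2|X_2-z|^2},\tag{6}
$$

the latter for real $\omega$. The static interaction is unchanged and the friction is gone. Moreover, $\omega\operatorname{Im}J\ge0$ at all real frequencies, so the cavity never amplifies atomic motion.

Fifth order is the highest that two tones can reach, because the numerator of $\operatorname{Im}J/\omega$ is quadratic in $\omega^2$. The extra tone is weak. The ratio $\eta_2^2/\eta_1^2$ is about $0.063$ for $D_1=4\kappa$ and tends to $4(\kappa/D_1)^3$ at large detuning.

*Mean-field phase diagram.*—Let $\langle\cdot\rangle$ denote a spatial average. The grand potential density in a rigid lattice of amplitude $v\ge0$ and wave number $K$ is

$$
\Omega(v,K)=\min_{\psi(\varphi)\ 2\pi\text{-periodic}}\Big\langle K^2\psi_\varphi^2-(\mu+v\cos\varphi)\psi^2+\frac g2\psi^4\Big\rangle .\tag{7}
$$

Define

$$
G(v,K)=\frac{v^2}{4J(K)}+\Omega(v,K),\qquad J_*=\inf_{v>0}\frac{v^2}{4[\Omega(0,k_0)-\Omega(v,k_0)]} .\tag{8}
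$$

One has $g\le J_*\le\min(2g,J_{\rm r})$, where $J_{\rm r}=g(1+k_0^2/2\mu)$ is the roton threshold. Proofs of this and of the following results are given in the Supplemental Material (SM).

**Result 1.** Fix $\mu$, $g$, $k_0$, and $h$.

(i) If $J_0<J_*$ and $w$ is sufficiently small, the ground state is uniform for every $L$.

(ii) Let $J_*<J_0<2g$, with $J_0$ outside a countable set, and let $w$ be sufficiently small. Then $G$ has a critical point $(v,K)$ with $v>0$ and $K=k_0+O(w^2)$ such that

$$\mathcal F[\psi]\ge L\,G(v,K)\quad\text{for all }\psi\text{ and all }L.$$

If $KL\in2\pi\mathbb Z$, equality holds precisely for the minimizer of Eq. (7) with $\varphi=Kx$, up to a translation and a global phase. For general $L$, $\min\mathcal F/L\to G(v,K)$ as $L\to\infty$.

(iii) If $J_0>2g$, then for any $w$ the minimal energy per atom at fixed mean density tends to $-\infty$ as $L\to\infty$. A single droplet containing all atoms already achieves this.

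The bound on $w$ in (i) and (ii) depends on the parameters but not on $L$. The crystal is thus compared with all other states, including phase-separated and aperiodic ones.

The crystalline window is nonempty whenever $\mu>k_0^2/2$. For $\mu\ge6k_0^2$ we find $J_*=J_{\rm r}$ exactly, and in the narrow-band limit $v$ vanishes continuously at this threshold. For $\mu/k_0^2\to\infty$ at fixed $J_0\in(g,2g)$, the superfluid fraction tends to zero. Result 1 therefore covers both weakly modulated supersolids and almost insulating droplet arrays.

It also shows how the parameters of Ref. [6] must change in a long system. The supersolid displayed there has $g\bar n\le0.3k_0^2$, with $\bar n$ the mean density. The roton then softens only at $J_0\ge8g/3$, which lies in the collapse regime of Eq. (1). A bulk supersolid requires stronger contact repulsion.

*Excitation spectrum.*—Let $n_0(x)$ be the density of the crystal in Result 1(ii). Its superfluid density is $n_s=\langle1/n_0\rangle^{-1}$ [13], and $n_n=\bar n-n_s$. Let $W(\mu,K)$ be the value of $G$ at its minimum over $v$, continued to neighboring $\mu$ and $K$. We define

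$$
\chi=-W_{\mu\mu},\qquad Y=K^2W_{KK},\qquad b=n_n+KW_{\mu K},\qquad c_0^2=2n_s/\chi .\tag{9}
$$

Both the compressibility $\chi$ and the elastic modulus $Y$ are positive, and $Y\simeq k_0^2v^2h''(0)/(4J_0w^2)$ for small $w$.

**Result 2.** Take the crystal of Result 1(ii), with $w$ sufficiently small and any $\kappa>0$. Let $q$ be the Bloch wave number, and evaluate $J$ and $X_p$ at $k=K$.

(i) With one red tone, or with the two tones of Eq. (5), the crystal has no exponentially growing mode on any commensurate ring. Moreover, $\mathcal F[\psi(t)]\le\mathcal F[\psi(0)]$ for every solution of Eq. (1) whose cavity fields start at their stationary values for the initial density.

(ii) With one red tone, exactly three frequencies vanish as $q\to0$:

$$
\omega=\pm c_0q+O(q^2),\qquad \omega=-i\,\frac Y\gamma\,q^2\,[1+O(q)],\qquad \gamma=\frac{\kappa K^2v^2}{JX_1}.\tag{10}
$$

The last frequency is purely imaginary.

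(iii) With the two tones of Eq. (5), there are two acoustic branches,

$$
\operatorname{Re}\omega=\pm c_jq+O(q^2),\qquad \operatorname{Im}\omega=-\Lambda_jq^4+O(q^5),\qquad j=+,-.\tag{11}
$$

Their speeds $c_+>c_0\ge c_->0$ solve

$$
(\rho c^2-Y)(\chi c^2-2n_s)=b^2c^2,\qquad \rho=\frac{n_n}2+\rho_c,\qquad \rho_c=\frac{2\kappa^2K^2v^2}{JX_1X_2},\tag{12}
$$

and their damping coefficients are

$$
\Lambda_\pm=\frac{\rho_c}{8\kappa^3\rho}\,\frac{c_\pm^4\,|c_\pm^2-c_0^2|}{c_+^2-c_-^2}.\tag{13}
$$

With one tone, a lattice displacement relaxes by diffusion, with constant $Y/\gamma\simeq X_1h''(0)/(4\kappa w^2)$. The only sound that survives is superflow through an effectively immobile lattice, and $c_0^2$ is proportional to $n_s$. This does not conflict with the oscillations reported in Refs. [4,6], which occur at finite $q$.

With two tones, the lattice phonon propagates with $c_+\simeq\sqrt{Y/\rho}$, and its quality factor diverges as $q^{-3}$. Equation (12) is the known relation for a conservative supersolid [9,10], with an additional mass density $\rho_c$ carried by the light. Here it follows directly from the driven-dissipative equations.

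*Conclusions.*—We have shown that a narrow band of longitudinal cavity modes produces exactly periodic bulk supersolids and droplet arrays, with collapse setting in at $J_0=2g$. One weak additional tone turns their diffusive lattice mode into an acoustic phonon. All transport coefficients in Eqs. (10) and (12) follow from a single unit cell.

These are mean-field results without dispersive backscattering, and we have not computed how narrow the band must be. The second tone cancels friction but not photon shot noise, so heating will still limit the observation time.

## Supplemental Material

We first analyze one unit cell and then prove that the ground state is periodic. Next we establish stability and derive the gapless branches. We write $y_+=\max(y,0)$ and $\|f\|^2=\langle|f|^2\rangle$. The letters $c$ and $C$ in estimates denote positive constants independent of $w$, $L$, and $\psi$.

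### The unit-cell problem

The functional in Eq. (7) is strictly convex in $n=\psi^2$, and its minimum is negative. It therefore has a unique positive minimizer, which is even in $\varphi$. By uniqueness, this state also minimizes on any ring made of whole cells.

The minimizer is the ground state of $-K^2\partial_\varphi^2-v\cos\varphi+g\psi^2$ with eigenvalue $\mu$. The linearized equation is thus strictly positive. By the implicit function theorem, the minimizer in the lattice $-\operatorname{Re}(Fe^{i\varphi})$ is analytic in $\mu$, $K$, and $F\in\mathbb C\simeq\mathbb R^2$. Also,

$$\Omega=-\tfrac g2\langle n^2\rangle,\qquad \Omega_v=-\langle n\cos\varphi\rangle,\qquad \Omega_K=2K\langle\psi_\varphi^2\rangle .$$

Our lower bounds use the classical Riccati substitution. For real periodic $u$, the inequality $\langle|\psi'-u\psi|^2\rangle\ge0$ gives $\langle|\psi'|^2\rangle\ge-\langle(u'+u^2)n\rangle$. Minimizing pointwise over $n\ge0$ then yields, for any potential $V$,

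$$
\Big\langle|\psi'|^2+(V-\mu)n+\frac g2n^2\Big\rangle\ge-\frac1{2g}\big\langle(u'+u^2+\mu-V)_+^2\big\rangle .\tag{S1}
$$

Taking $u=0$ gives

$$
\Omega\ge\Omega_{\rm TF}\equiv-\frac{\langle(\mu+v\cos\varphi)_+^2\rangle}{2g}\ge-\frac1{2g}\min\Big\{\mu^2+\frac{v^2}2,\ \Big(\mu+\frac v2\Big)^2\Big\}.\tag{S2}
$$

**Bounds on $J_*$.** Since $\Omega(0,K)=-\mu^2/2g$, Eq. (S2) implies $J_*\ge g$. Smooth approximations to $n=(v/g)(\cos\varphi)_+$ give $\Omega\le-[1-o(1)]v^2/8g$ at large $v$, so $J_*\le2g$. Linear response gives $\Omega(v,k_0)=\Omega(0,k_0)-v^2/4J_{\rm r}+O(v^4)$, so $J_*\le J_{\rm r}$.

**Generic couplings.** For $J_*<J_0<2g$, the function $G_0(v)=G(v,k_0)$ grows quadratically at infinity and attains its minimum at some $v>0$. The minimum value is concave in $1/J_0$, and each minimizer supplies a supergradient $v^2/4$. The minimizer is therefore unique except for countably many $J_0$.

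If $G_0''=0$ at the minimizer, then $-1/2J_0$ is a critical value of the analytic function $\Omega_v/v$. There are only countably many such values. We exclude both countable sets.

**Exact threshold.** Set $k_0=1$ and let $\mu\ge6$. We show that $G_0(v)>G_0(0)$ for all $v>0$ at $J_0=J_{\rm r}$. By Eq. (S1), it suffices to find $u$ such that $P=u'+u^2+\mu+v\cos\varphi$ satisfies

$$\langle P_+^2\rangle<\mu^2+\frac{\mu v^2}{2\mu+1}.$$

For $v\le2\mu$, take $u=-\epsilon\sin\varphi+\epsilon^2\sin2\varphi$ with $\epsilon=v/(2\mu+1)<1$. Then

$$
\langle P^2\rangle=\mu^2+\frac{\mu v^2}{2\mu+1}+\epsilon^4\Big(\frac{11}8+\frac32\epsilon^2+\frac38\epsilon^4-\mu\Big),
$$

and the bracket is negative.

For $v\ge2\mu$, take $u=0$. Then $\langle P_+^2\rangle\le\mu^2+(\tfrac12-d)v^2$, where

$$d=\big\langle(-\tfrac12-\cos\varphi)_+^2\big\rangle=\frac14-\frac{3\sqrt3}{8\pi}>\frac1{26}\ge\frac1{2(2\mu+1)} .$$

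This proves the inequality, and hence $J_*=J_{\rm r}$. As $v=0$ is the only minimizer at threshold, the minimizers tend to zero when $J_0\downarrow J_{\rm r}$.

**Droplet limit.** Measure $v$ and $gn$ in units of $\mu$ and let $k_0^2/\mu\to0$. Then $\Omega$ converges locally uniformly to $\Omega_{\rm TF}$. By strict convexity, $gn$ converges in $L^2$ to $(\mu+v\cos\varphi)_+$.

For $g<J_0<2g$, the function $v^2/4J_0+\Omega_{\rm TF}$ has negative derivative on $(0,\mu]$, so its minimizers have $v>\mu$. The limiting density then vanishes on an interval $I$. The Cauchy–Schwarz inequality gives $n_s\le\langle n1_I\rangle/\langle1_I\rangle^2$, so $n_s/\bar n\to0$.

**Collapse.** Let $J_0>2g$ and choose a smooth periodic $s(\varphi)$ with $s^2$ close to $(\cos\varphi)_+$. Its interaction energy density $g\langle s^4\rangle/2-J_0|\langle s^2e^{-i\varphi}\rangle|^2$ is close to $g/8-J_0/16<0$. It stays negative when $s(k_0x)$ is multiplied by a smooth, compactly supported envelope of sufficiently large fixed length. Placing all $N$ atoms in this profile gives an energy at most $CN-cN^2$ for large $L$. This proves Result 1(iii).

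### Exact periodicity of the ground state

As in the Kac limit [14], we separate the lattice period from the interaction range $1/w$. All errors will be absorbed by the stiffness of the cavity field, so that the conclusion is exact at nonzero $w$.

**Step 1: the candidate.** Put $K=k_0+w^2t$. As $w\to0$, the equations $G_v=G_K=0$ become

$$G_0'(v)=0,\qquad \frac{v^2h''(0)}{4J_0}\,t+\Omega_K(v,k_0)=0 .$$

Their Jacobian is triangular and invertible at the minimizer of $G_0$. They therefore have a solution $(v,K)$ for small $w$. With $\beta=\tfrac14(1/J)'(K)$, the equation $G_K=0$ reads

$$
\beta v^2+\Omega_K(v,K)=0,\tag{S3}
$$

so $\beta$ is bounded. For Result 1(i) we instead take $v=0$, $K=k_0$, and $\beta=0$.

**Step 2: the cavity energy.** For an arbitrary state $\psi$, define

$$F(x)=2\sum_{k>0}J(k)n_ke^{i(k-K)x},\qquad V=-\operatorname{Re}(Fe^{iKx}).$$

The wave numbers $q$ of $F$ satisfy $|q|<2w$. From now on, averages are taken over the whole line, so $K$ need not be commensurate with $L$. We have

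$$
\frac{\mathcal F}L=\Big\langle|\psi'|^2+(V-\mu)n+\frac g2n^2\Big\rangle+\sum_q\frac{|F_q|^2}{4J(K+q)} .\tag{S4}
$$

Write $F=re^{i\vartheta}$ and $\tau=r\vartheta'$, so that $|\tau|\le|F'|$. The convexity assumed in Eq. (4) gives

$$
\sum_q\frac{|F_q|^2}{4J(K+q)}\ge\Big\langle\frac{r^2}{4J(K)}+\beta r\tau+\frac{\sigma|F'|^2}{4J_0w^2}\Big\rangle .\tag{S5}
$$

**Step 3: an averaging inequality.** Let $\Phi(\varphi,F)\in\mathbb R^2$ be continuous and periodic in $\varphi$ with zero mean. Let it be Lipschitz in $F$ with constant $\ell$. If $\pi w\le K/2$, then

$$
|\langle\Phi(Kx,F)\cdot F'\rangle|\le\frac{\pi\ell}K\|F'\|^2 .\tag{S6}
$$

To prove this, let $\Phi_j$ be the $j$th zero-mean primitive of $\Phi$ in $\varphi$. Taking such a primitive is convolution with $(\pi-\varphi)/2\pi$ on $[0,2\pi]$, whose $L^1$ norm is $\pi/2$. Thus $\Phi_j$ has Lipschitz constant $\ell(\pi/2)^j$, and its supremum over the range of $F$ is $O((\pi/2)^j)$.

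Put $I_j=\langle\Phi_j(Kx,F)\cdot F^{(j+1)}\rangle$. The derivative $\frac d{dx}\Phi_{j+1}(Kx,F)$ differs from $K\Phi_j$ by at most $\ell(\pi/2)^{j+1}|F'|$. Integrating by parts and using $\|F^{(j+1)}\|\le(2w)^j\|F'\|$ gives

$$K|I_j|\le|I_{j+1}|+\frac{\pi\ell}2(\pi w)^j\|F'\|^2 .$$

Since $K^{-j}I_j\to0$, summing the geometric series proves Eq. (S6).

**Step 4: the atomic energy.** Let $\psi_F(\varphi)$ be the cell minimizer in the lattice $-\operatorname{Re}(Fe^{i\varphi})$. Choose a smooth cutoff $0\le\zeta(r)\le1$ that equals one for $r\le r_0$ and zero for $r\ge2r_0$. The large constant $r_0>v$ is fixed in Step 5. Set

$$u(\varphi,F)=\zeta(r)K\,\partial_\varphi\ln\psi_F,\qquad P=Ku_\varphi+u^2+\mu+\operatorname{Re}(Fe^{i\varphi}).$$

The function $u(Kx,F(x))$ depends only on $Fe^{iKx}$, so it is $L$-periodic and can be inserted into Eq. (S1). Let $\nabla$ act on $F$. Using $(P+y)_+^2\le P_+^2+2P_+y+y^2$, we bound the first term of Eq. (S4) from below by

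$$
-\frac{\langle P_+^2\rangle}{2g}-\frac{\langle P_+\nabla u\cdot F'\rangle}g-C\|F'\|^2 .\tag{S7}
$$

Because $u$ has compact support in $F$, both $P_+\nabla u$ and $\nabla(P_+^2)$ are uniformly Lipschitz in $F$. By Eq. (S6), we may replace $P_+\nabla u$ by its average over $\varphi$ at a cost $C\|F'\|^2$.

The same holds for $P_+^2$. Indeed, let $\Theta$ be the zero-mean primitive of its oscillating part. That part contributes $-K^{-1}\langle\nabla\Theta\cdot F'\rangle$, to which Eq. (S6) applies.

As functions of $\varphi+\vartheta$, $P$ is even and $u$ is odd. The averaged second term of Eq. (S7) therefore has no component along $r'$. It equals $a(r)\tau$, where $a$ is Lipschitz and $a(0)=0$. For $r\le r_0$ the cell equation gives $P=g\psi_F^2$, so

$$a(r)=-\frac{\langle\psi_F^2u_\varphi\rangle_\varphi}r=\frac{2K\langle(\partial_\varphi\psi_F)^2\rangle_\varphi}r=\frac{\Omega_K(r,K)}r .$$

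Combining this with Eq. (S5), we obtain

$$
\frac{\mathcal F}L\ge\Big\langle\tilde G(r)+[\beta r+a(r)]\tau+\Big(\frac\sigma{4J_0w^2}-C\Big)|F'|^2\Big\rangle,\tag{S8}
$$

where $\tilde G(r)=r^2/4J(K)-\langle P_+^2\rangle_\varphi/2g$.

**Step 5: conclusion.** For $r\le r_0$ we have $\tilde G(r)=G(r,K)$. For general $r$, the inequality $\zeta^2\le\zeta$ gives

$$P\le\zeta\,g\psi_F^2+(1-\zeta)\big[\mu+\operatorname{Re}(Fe^{i\varphi})\big].$$

Convexity of $y_+^2$ and Eq. (S2) then imply $\tilde G(r)\ge r^2/4J(K)-(\mu+r/2)^2/2g$. This grows quadratically because $J_0<2g$.

We now fix $r_0$ large. On $[0,r_0]$, the function $G(\cdot,K)$ converges in $C^2$ to $G_0$ as $w\to0$, and $G_0$ has a unique nondegenerate minimum. Hence

$$\tilde G(r)\ge G(v,K)+c(r-v)^2\quad\text{for all }r\ge0.$$

In case (i), this bound on $[0,r_0]$ follows directly from the definition of $J_*$.

By Eq. (S3), or by $a(0)=0$ in case (i), the Lipschitz function $\beta r+a(r)$ vanishes at $r=v$. The middle term of Eq. (S8) is thus at least $-C|r-v||F'|$. For small $w$, completing the square gives

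$$
\frac{\mathcal F}L\ge G(v,K)+\frac c2\|r-v\|^2+c\|F'\|^2 .\tag{S9}
$$

Equality of $\mathcal F/L$ and $G(v,K)$ forces $F$ to be constant with modulus $v$. By Eq. (S4), $\psi$ is then the unique minimizer in that rigid lattice.

Conversely, on a commensurate ring this state attains the bound, since $G_v=0$ is the self-consistency condition $v=2J(K)\langle n\cos Kx\rangle$. For other $L$, the trial state with the nearest allowed wave number attains the bound as $L\to\infty$. This proves Results 1(i) and 1(ii).

### Linearized equations and stability

Write $J(k,\omega)=J(k)+i\omega\Gamma(k,\omega)$. The function $\Gamma$ is analytic in the upper half-plane and vanishes at infinity. For both pumping schemes, $\operatorname{Re}\Gamma=\operatorname{Im}J/\omega\ge0$ on the real axis. By the minimum principle, $\operatorname{Re}\Gamma\ge0$ in the whole upper half-plane. Stability now follows from a standard passivity argument.

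Let $\delta n$ and $\theta$ be the density and phase fluctuations, proportional to $e^{-i\omega t}$. Linearizing Eq. (1) gives

$$
\mathcal M\begin{pmatrix}\delta n\\\theta\end{pmatrix}=0,\qquad
\mathcal M=\begin{pmatrix}H-i\omega\Gamma&-i\omega\\ i\omega&2B\end{pmatrix},\tag{S10}
$$

where

$$B=-\partial_xn_0\partial_x,\qquad H=A-J(k),\qquad A=g+\tfrac12n_0^{-1}Bn_0^{-1}.$$

The operator $H$ is the Hessian of $\mathcal F$ with respect to $n$. By Result 1, $H\ge0$ on every commensurate ring.

Suppose that $s=-i\omega$ has positive real part. Taking scalar products in Eq. (S10) gives

$$\frac{\langle\delta n,H\delta n\rangle}s+\langle\delta n,\Gamma\delta n\rangle+\frac{2\langle\theta,B\theta\rangle}{\bar s}=0 .$$

All three terms have nonnegative real part, so $B\theta=0$. Equation (S10) then gives $\delta n=0$ and $\theta=0$. There is no growing mode.

For the nonlinear statement, stationary initial fields correspond to a density that is constant for $t<0$. Then $V_k=-J(k)n_k+\Gamma_k*\dot n_k$, where $\Gamma_k$ is the causal kernel with Fourier transform $\Gamma(k,\omega)$. The atomic energy changes at the rate $-\int V\dot n\,dx$. Let $f_k(\omega)$ be the Fourier transform of $\dot n_k$ restricted to $[0,t]$. Then

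$$\mathcal F[\psi(t)]-\mathcal F[\psi(0)]=-L\sum_k\int\frac{d\omega}{2\pi}\operatorname{Re}\Gamma(k,\omega)\,|f_k(\omega)|^2\le0 .$$

This proves Result 2(i).

### Gapless branches

We pass to Bloch waves by replacing $\partial_x$ with $\partial_x+iq$. The operator $\mathcal M(q,\omega)$ acts on cell-periodic functions and is analytic near $(0,0)$. For small $q$, the cavity couples only to the harmonics $e^{\pm iKx}$. Let $\Pi$ project onto them. Since $\Pi n_0=(v/J)\cos Kx$,

$$\|\Pi n_0'\|^2=\frac{K^2v^2}{2J^2}.$$

**Zero modes.** At $q=0$, the operator $H$ is a rank-one perturbation of $A>0$ in each parity sector. In the odd sector, its kernel is therefore spanned by the translation mode $n_0'$. In the even sector, it is strictly positive because

$$G_{vv}=\frac1{2J}-\langle\cos Kx,A^{-1}\cos Kx\rangle>0 .$$

Thus $\mathcal M(0,0)$ has the two zero modes $e_1=(-n_0',0)$ and $e_2=(0,1)$, and it is invertible on their orthogonal complement. The small eigenfrequencies are exactly the zeros of $\det S$, where $S(q,\omega)$ is the analytic $2\times2$ Schur complement on $e_1,e_2$.

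**Static identities.** Expand the Bloch operator as $H+qH_1+q^2H_2+\dots$. Define

$$Q=-\frac{(\sqrt{n_0})''}{\sqrt{n_0}},\qquad R=2Q-KJ'(K)\,\Pi n_0 .$$

Direct differentiation gives

$$
H_1n_0'=iR,\qquad \langle n_0',H_2n_0'\rangle=\Big\langle\frac{n_0'^2}{2n_0}\Big\rangle-K^2J''(K)\,|\langle n_0e^{-iKx}\rangle|^2 .\tag{S11}
$$

Now write $\mathcal F/L$ in the variable $\varphi=Kx$. At fixed $n(\varphi)$, applying $K\partial_K$ to its first variation gives $R$. Applying $K^2\partial_K^2$ to $\mathcal F/L$ itself gives the second expression in Eq. (S11). Differentiating the stationarity condition with respect to $\mu$ and $K$ therefore yields

$$
\chi=\langle1,H^{-1}1\rangle>0,\qquad KW_{\mu K}=\langle1,H^{-1}R\rangle,\qquad Y=\langle n_0',H_2n_0'\rangle-\langle R,H^{-1}R\rangle .\tag{S12}
$$

Alternatively, $W_{KK}=G_{KK}-G_{vK}^2/G_{vv}$. Here $G_{KK}\simeq v^2h''(0)/(4J_0w^2)$, while the second term stays bounded as $w\to0$. This gives the stated asymptotic form of $Y$ and shows that $Y>0$.

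Finally, the periodic solution of $Bf=n_0'$ has $f'=n_s/n_0-1$. Hence

$$\langle n_0',B^{-1}n_0'\rangle=n_n .\tag{S13}$$

**The reduced matrix.** Write $J(K,\omega)=J+iJ_1\omega+J_2\omega^2+\dots$. The part of $\mathcal M$ that is linear in $(q,\omega)$ acts as

$$
\mathcal M^{(1)}e_1=(-iqR+i\omega J_1\Pi n_0',\ -i\omega n_0'),\qquad \mathcal M^{(1)}e_2=(-i\omega,\ -2iqn_0').
$$

Through second order, the direct matrix elements are

$$
\langle e_1,\mathcal Me_1\rangle=q^2\langle n_0',H_2n_0'\rangle-(iJ_1\omega+J_2\omega^2)\|\Pi n_0'\|^2,\qquad
\langle e_2,\mathcal Me_2\rangle=2\bar nq^2,
$$

and the off-diagonal ones vanish. We subtract the second-order term $\mathcal M^{(1)}\mathcal M(0,0)^{-1}\mathcal M^{(1)}$, with the inverse taken on the complement of the zero modes. Equations (S12) and (S13) then give

$$
S=\begin{pmatrix}Yq^2-i\gamma\omega-\rho\omega^2&-bq\omega\\-bq\omega&2n_sq^2-\chi\omega^2\end{pmatrix}+O\big((|q|+|\omega|)^3\big),\qquad \gamma=J_1\|\Pi n_0'\|^2 .\tag{S14}
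$$

If $J_1=0$, then $\rho=n_n/2+J_2\|\Pi n_0'\|^2$. If $J_1\ne0$, the additional vector $\Pi n_0'$ is odd while $R$ and $1$ are even. It then changes only the value of $\rho$, which is not needed in that case.

**One tone.** Here $J_1=2\kappa J/X_1$, which gives the $\gamma$ of Eq. (10). The lowest-order part of $\det S$ is $-i\gamma\omega(2n_sq^2-\chi\omega^2)$. There are thus exactly three small roots, with distinct limits $\omega/q\to\pm c_0,0$. By the implicit function theorem, each ratio $\omega/q$ is analytic in $q$.

The last root is therefore $O(q^2)$, and Eq. (S14) gives $Yq^2-i\gamma\omega=O(q^3)$ for it. Reality of the equations and reflection symmetry make the set of roots invariant under $\omega\to-\bar\omega$. This root is mapped to itself, so it is purely imaginary. This proves Result 2(ii).

**Two tones.** Equation (6) gives $J_1=0$ and $J_2=4\kappa^2J/X_1X_2$, so $J_2\|\Pi n_0'\|^2=\rho_c$. The lowest-order part of $\det S$ now yields Eq. (12).

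As a polynomial in $c^2$, the expression $(\rho c^2-Y)(\chi c^2-2n_s)-b^2c^2$ is positive at zero and at infinity. It is nonpositive at $c_0^2$ and at $Y/\rho$. Since $Y/\rho\to\infty$ as $w\to0$ while $c_0$ stays bounded, its roots obey $c_+>c_0\ge c_->0$.

To find the damping, first delete the part of $J(k,\omega)$ that is odd in $\omega$. Then $\mathcal M$ is self-adjoint for real $(q,\omega)$, so $\det S$ is real. The four simple roots $\omega/q$ consequently remain real for small $q$.

By Eq. (6), the deleted part at $k=K$ is $iJ_2\omega^5/4\kappa^3+O(\omega^7)$. Restoring it adds $-i\rho_c\omega^5/4\kappa^3$ to $S_{11}$, and all other changes in $S$ are of order six or higher. With $\omega=cq$, the resulting shift of a root satisfies

$$
\pm\rho\,(c_+^2-c_-^2)\,2c_\pm\,\delta c_\pm+\frac{i\rho_c}{4\kappa^3}\,c_\pm^5q^3\,(c_\pm^2-c_0^2)=O(q^4).
$$

Since $\delta\omega=q\,\delta c$, this gives Eqs. (11) and (13) and proves Result 2(iii).

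## References

[1] J. Léonard *et al.*, Nature **543**, 87 (2017).

[2] F. Mivehvar, S. Ostermann, F. Piazza, and H. Ritsch, Phys. Rev. Lett. **120**, 123601 (2018); S. C. Schuster *et al.*, Phys. Rev. Lett. **124**, 143602 (2020).

[3] S. Gopalakrishnan, B. L. Lev, and P. M. Goldbart, Nat. Phys. **5**, 845 (2009); Phys. Rev. A **82**, 043612 (2010).

[4] Y. Guo *et al.*, Nature **599**, 211 (2021).

[5] P. Karpov and F. Piazza, arXiv:2106.13226.

[6] N. Masalaeva, H. Ritsch, and F. Mivehvar, arXiv:2305.16244.

[7] M. Lewin and P. T. Nam, arXiv:2310.03495.

[8] A. Giuliani, J. L. Lebowitz, and E. H. Lieb, arXiv:0712.2330.

[9] A. F. Andreev and I. M. Lifshitz, Sov. Phys. JETP **29**, 1107 (1969); C.-D. Yoo and A. T. Dorsey, Phys. Rev. B **81**, 134518 (2010).

[10] L. M. Platt, D. Baillie, and P. B. Blakie, arXiv:2403.19151.

[11] M. Gangl and H. Ritsch, Phys. Rev. A **61**, 043405 (2000); Z. Yu, D. Xiang, X. Zhang, and H. Zhang, arXiv:2608.27387.

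[12] T. Corbitt *et al.*, Phys. Rev. Lett. **98**, 150802 (2007); R. Singh, G. D. Cole, J. Cripe, and T. Corbitt, Phys. Rev. Lett. **117**, 213604 (2016).

[13] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[14] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).
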